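\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Sharp Regularity for Degenerate Equations of Hessian Type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the critical exponent for $\C^{1,1}$ regularity of degenerate concave equations $F(\la)=\psi\ge0$ on compact Hermitian manifolds, with arbitrary linear gradient terms. If $F(t,1,\dots,1)$ grows like $t^\kappa$ and $\psi\in\C^s$, there is a solution in $\C^{1,1}$ when $s+2\kappa>2$, and in $\C^{s+2\kappa}$ when $1<s+2\kappa<2$. Examples show that these exponents are sharp for every polynomial operator. In particular, in dimension $n\ge3$ Gauduchon's prescribed volume equation has a $\C^{1,1}$ solution for every nonnegative density of H\"older exponent greater than $2/(n-1)$.
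\end{abstract}

\section{Introduction}

Many existence problems of complex geometry lead to a scalar equation for the eigenvalues of a $(1,1)$-form. The model is the Monge--Amp\`ere equation, solved by Yau \cite{Y}. Later instances are the complex Hessian equations \cite{HMW,DK}, the equation for $(n-1)$-plurisubharmonic functions \cite{TW}, and the equation behind Gauduchon's conjecture \cite{STW}. For smooth positive data Sz\'ekelyhidi \cite{Sz} developed a general theory of such equations.

This paper concerns the same operators when the right hand side may vanish. Let $(X,\om)$ be a compact connected Hermitian manifold of dimension $n\ge2$. Let $\Gamma\subset\mathbb R^n$ be an open convex symmetric cone which contains the positive orthant and is a proper subset of $\{\sum\la_j>0\}$. (The full half-space corresponds to a linear equation.) Let $F$ be a continuous, symmetric, concave function on $\overline\Gamma$, homogeneous of degree one, smooth and positive in $\Gamma$, and zero on $\partial\Gamma$. We assume that for some $c_0>0$ and $\kappa\in(0,1]$
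\begin{equation}\label{growth}
F(t,1,\dots,1)\ge c_0\,t^\kappa\qquad\text{for }t\ge1.
\end{equation}
For a real $(1,1)$-form $A$, the expressions $A\in\Gamma$ and $F(A)$ refer to the eigenvalues of $A$ with respect to $\om$. Fix a smooth real $(1,1)$-form $\chi\in\Gamma$ and a smooth linear bundle map $W$ from real $1$-forms to real $(1,1)$-forms. Given $\psi\ge0$, we look for a function $u$ and a constant $c>0$ such that
\begin{equation}\label{eq}
F(A_u)=c\,\psi,\qquad A_u:=\chi+\ddb u+W(du)\in\overline\Gamma .
\end{equation}

When $\psi$ has zeros the solutions need not be smooth, and the basic problem is to find the weakest condition on $\psi$ that keeps their second derivatives bounded. For general operators the known estimates differentiate the equation twice, and so use two derivatives of $\psi$; see Chu--McCleerey \cite{CM}, and \cite{CTW} for the Monge--Amp\`ere case. For the equation $\sigma_k=f$, where $\psi=f^{1/k}$, less is needed. Dinew, Pli\'s and Zhang \cite{DPZ} bounded the Laplacian when $f^{1/(k-1)}\in\C^{1,1}$ and showed that the exponent cannot be raised. This followed work of Guan \cite{Gu}, Guan--Trudinger--Wang \cite{GTW} and B\l ocki \cite{B1} on $k=n$, and a variant was recently found by Lyu \cite{Ly}. These arguments use the algebra of $\sigma_k$. It is also asked in \cite{DPZ} what the best regularity is when the data are only H\"older continuous.

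It turns out that for all the operators above the answer is governed by the single number $\kappa$. We write $\C^0$ for the continuous functions, $\C^s=\C^{0,s}$ if $0<s\le1$, and $\C^s=\C^{1,s-1}$ if $1<s\le2$. Thus $\C^{1,1}$ always refers to the full real Hessian. Here is the main theorem.

\begin{theorem}\label{main}
Let $0\le s\le2$, and let $\psi\in\C^s(X)$ be nonnegative and not identically zero.
\begin{enumerate}
\item If $s+2\kappa>2$, then \eqref{eq} has a solution $u\in\C^{1,1}(X)$.
\item If $1<s+2\kappa<2$, then \eqref{eq} has a viscosity solution $u\in\C^{s+2\kappa}(X)$.
\end{enumerate}
With the normalization $\sup_Xu=0$, the norm of $u$ is bounded in terms of $X,\om,\chi,W,F,\kappa,s$, $\|\psi\|_{\C^s}$ and a positive lower bound for $\int_X\psi\,\om^n$.
\end{theorem}

Call $F$ a \emph{polynomial operator} if $F=P^{1/N}$ for a homogeneous polynomial $P$ of degree $N$. By G\aa rding's theorem \cite{Ga}, one may take any symmetric hyperbolic polynomial whose cone is as above. In this case $\kappa=m/N$, where $m$ is the degree of $t\mapsto P(t,1,\dots,1)$.

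\begin{corollary}\label{poly}
Let $F=P^{1/N}$ be a polynomial operator with $m<N$, and let $f\ge0$, $f\not\equiv0$. If $f^a\in\C^{1,1}$ for some $0<a<1/(N-m)$, then $P(A_u)=cf$ has a solution $u\in\C^{1,1}$ with $A_u\in\overline\Gamma$.
\end{corollary}

For $P=\sigma_k$ the critical exponent is the number $1/(k-1)$ of \cite{DPZ}. For the product of all $k$-fold sums of the $\la_j$ it is $1/\binom{n-1}{k}$. For the equation of \cite{TW}, where $k=n-1$, it equals $1$ in every dimension, although that polynomial has degree $n$.

The last case has a geometric meaning. Let $\om$ and $\om_0$ be Gauduchon metrics and set
\[
\Omega_u=\om_0^{n-1}+\ddb u\wedge\om^{n-2}+\re\big(i\partial u\wedge\bar\partial\om^{n-2}\big).
\]
If $\Omega_u>0$, then $\Omega_u$ is the $(n-1)$-st power of a Gauduchon metric. That metric has volume form $c\varrho\,\om^n$ exactly when
\begin{equation}\label{gaud}
\det\Omega_u=(c\varrho)^{n-1}\det(\om^{n-1}).
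\end{equation}
Sz\'ekelyhidi, Tosatti and Weinkove \cite{STW} proved Gauduchon's conjecture by solving \eqref{gaud} for smooth $\varrho>0$. In the degenerate case no condition on a root of $\varrho$ is needed.

\begin{corollary}\label{gauduchon}
Let $n\ge3$ and $0\le\varrho\in\C^t(X)$, $\varrho\not\equiv0$. If $t>\frac2{n-1}$, then \eqref{gaud} has a solution $u\in\C^{1,1}$ with $\Omega_u\ge0$. If $0\le t<\frac2{n-1}$, it has a viscosity solution in $\C^{(t+2)(n-1)/n}$.
\end{corollary}

None of these exponents can be improved, for any polynomial operator and on any K\"ahler manifold. The next statement extends the examples of Wang \cite{W}, Pli\'s \cite{P} and \cite{DPZ}.

\begin{prop}\label{sharp}
Let $\om$ be K\"ahler, $\chi=\om$, $W=0$, and let $F=P^{1/N}$ be a polynomial operator. Let $2m/N<\gamma<2$ and $0<d<N\gamma-2m$. There is a function $f\ge0$, vanishing at a single point, such that $f^a\in\C^{\min(ad,2)}$ for every $a>0$, but no viscosity solution of \eqref{eq} with $\psi=f^{1/N}$ belongs to $\C^{\gamma'}$ for any $\gamma'>\gamma$.
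\end{prop}

Taking $a=1/N$ gives the sharpness of both parts of Theorem \ref{main}. Taking $a>1/(N-m)$, or $a=1/(n-1)$, gives that of the two corollaries. The borderline $s+2\kappa=2$ is not decided here. There Theorem \ref{main}, applied with a smaller $\kappa$, gives $\C^\gamma$ for every $\gamma<2$. In particular it does not contain the Laplacian bound of \cite{DPZ} at the exponent $1/(k-1)$ itself.

The proof never differentiates the equation. It compares the values of $u$ at three points, a method that goes back to Ishii--Lions \cite{IL}. The idea of letting the middle point slide along the segment, against a concave profile, is due to Hung, Liu and Trudinger \cite{HLT1,HLT2}, who used it for nondegenerate equations in flat space. (For positive H\"older data on compact manifolds see also \cite{LWZ}.) To deal with curvature, torsion and a general $F$, we rotate the two outer points by unitary maps and vary their weights at the same time. This is a finite difference form of Krylov's quasiderivatives \cite{Kr}. We obtain a small gain in every direction and a large gain in one direction, and \eqref{growth} converts the two into a gain for $F$.

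\section{Preliminaries}

We first record some linear algebra. The Hermitian matrices with eigenvalues in $\overline\Gamma$ form a convex cone containing the semipositive matrices, and $F$ is concave on it \cite{CNS}. This has the following consequences.
\begin{enumerate}
\item $F(A+A')\ge F(A)+F(A')$ for $A,A'\in\overline\Gamma$. In particular $F$ is monotone.
\item If $Q\ge aI$ with $a>0$, and $Q$ has an eigenvalue at least $b>0$, then by \eqref{growth}
\begin{equation}\label{gain}
F(Q)\ge c_0\,a^{1-\kappa}b^\kappa .
\end{equation}
\item $\partial F/\partial\la_j>0$ in $\Gamma$, since $F$ is concave in $\la_j$ and tends to infinity with it.
\item $|A|+F(A)\le C\tr A$ on $\overline\Gamma$. Indeed, if $\overline\Gamma$ contained a nonzero vector with zero sum, it would contain the convex cone generated by its permutations. That cone is the whole hyperplane $\{\sum\la_j=0\}$, so $\Gamma$ would be a half-space.
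\end{enumerate}

A continuous function $u$ is a \emph{viscosity solution} of $F(A_u)=\psi$ if two conditions hold. Where a smooth $v$ touches $u$ from above, $A_v\in\overline\Gamma$ and $F(A_v)\ge\psi$. Where a smooth $v$ touches $u$ from below, either $A_v\notin\Gamma$ or $F(A_v)\le\psi$. This notion is stable under uniform limits, and a $\C^{1,1}$ viscosity solution satisfies the equation almost everywhere. We shall use the following Liouville theorem, first proved for $\sigma_k$ in \cite{DK}.

\begin{theorem}[{\cite[Theorem 20]{Sz}}]\label{liouville}
A bounded Lipschitz viscosity solution of $F(\ddb v)=0$ on flat $\mathbb C^n$ is constant.
\end{theorem}

Since $\chi\in\Gamma$, we can fix $\delta\in(0,1)$ with
\begin{equation}\label{delta}
\chi-3\delta\om\in\overline\Gamma .
\end{equation}
The oscillation bound is obtained by B\l ocki's method \cite{B2}, as in \cite{Sz}. We include it to show that $\inf\psi$ does not enter.

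\begin{lemma}\label{osc}
If $u$ is smooth, $A_u\in\overline\Gamma$ and $F(A_u)\le L$, then $\operatorname{osc}_Xu$ is bounded in terms of $L$ and $X,\om,\chi,W,F$.
\end{lemma}

\begin{proof}
Let $\sup u=0$. The inequality $\tr A_u\ge0$ and the weak Harnack inequality \cite[Theorem 9.22]{GT} bound $\int|u|^p\om^n$ for some $p>0$. Take a unit coordinate ball centered at a minimum point of $u$, and put $v=u+\epsilon|z|^2$. Let $\Sigma$ be the set of points where $v$ has a supporting plane of slope less than $\epsilon/2$. Then $Dv(\Sigma)$ contains the ball of radius $\epsilon/2$, so $\int_\Sigma\det D^2v\ge c_n\epsilon^{2n}$.

On $\Sigma$ we have $D^2v\ge0$, $|Du|\le3\epsilon$ and $u\le\inf u+\epsilon$. For a small fixed $\epsilon$ this gives $A_u\ge(\chi-3\delta\om)+(\delta\om+\ddb v)$. By \eqref{gain}, $\ddb v$ is bounded on $\Sigma$, and hence so is $D^2v$. Thus the measure of $\Sigma$ is bounded below, and the $L^p$ bound controls $\inf u$.
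\end{proof}

We also need two facts from calculus.

\begin{lemma}\label{calc}
Let $r\ge0$ be Lipschitz on $X$ and $0<s\le2$. Suppose that $h$ vanishes on $\{r=0\}$, is locally $\C^{1,1}$ on $\{r>0\}$, and satisfies $|\nabla^jh|\le Cr^{s-j}$ there for $j=0,1,2$. Then $h\in\C^s(X)$.
\end{lemma}

\begin{proof}
Let $j=0$ if $s\le1$ and $j=1$ otherwise. Then $\nabla^jh$ exists everywhere and vanishes on $\{r=0\}$. Consider two points at distance $\ell$. If $r\le2\operatorname{Lip}(r)\ell$ at one of them, then $|\nabla^jh|\le C\ell^{s-j}$ at both. Otherwise $r\ge\ell/C$ on the geodesic joining them, and we integrate the bound for $\nabla^{j+1}h$.
\end{proof}

\begin{corollary}\label{roots}
Let $0\le h\in\C^t(X)$ with $t\le2$. If $0<b\le1$ and $bt\le1$, then $h^b\in\C^{bt}$. If $t=2$, then $h^b\in\C^{\min(2b,2)}$ for all $b>0$.
\end{corollary}

\begin{proof}
The case $t\le1$ is immediate. If $t>1$, Taylor's formula and $h\ge0$ give $|\nabla h|\le Ch^{1-1/t}$. So $h^{1/t}$ is Lipschitz, which proves the first claim. For the second, apply Lemma \ref{calc} with $r=\sqrt h$.
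\end{proof}

\noindent{\bf Notation.} Around each point of $X$ we fix a holomorphic chart onto the ball $B_4\subset\mathbb C^n$, in such a way that $\om,\om^{-1},\chi,W$ have uniformly bounded derivatives. In a chart, $g(z)$ is the matrix of $\om$, $Du$ is the real gradient, and $|v|$ and $v\cdot v'$ are the Euclidean norm and real scalar product. We regard $(1,1)$-forms as Hermitian forms and write $A(\eta)$ for their value on $\eta\in\mathbb C^n$. We also put $u_\eta=\sum u_j\eta^j$ and $u_{\eta\bar\eta}=\sum u_{j\bar k}\eta^j\bar\eta^k$, so that
\begin{equation}\label{realcomplex}
4u_{\eta\bar\eta}=D^2u(\eta,\eta)+D^2u(i\eta,i\eta).
\end{equation}

\section{The main estimate}

The heart of the paper is an a priori estimate with the same scaling as that of Hou--Ma--Wu \cite{HMW}.

\begin{theorem}\label{est}
Let $0\le s\le2$, and suppose that either $1<\gamma=s+2\kappa<2$ or $\gamma=2<s+2\kappa$. Let $u$ be smooth, with $A_u\in\overline\Gamma$ and $F(A_u)=\psi$. If $\operatorname{osc}_Xu\le L$ and $\|\psi\|_{\C^s}\le L$, then
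\[
\|du\|_{\C^{\gamma-1}}\le C\big(1+\sup_X|du|\big)^\gamma ,
\]
where $C$ depends only on $L,s,\kappa$ and $X,\om,\chi,W,F$.
\end{theorem}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma=\min(s+2\kappa,2)$, and consider a smooth solution $(u,c)$ of \eqref{eq} with $\sup u=0$. At a minimum point of $u$ we have $A_u\ge\chi$, so $c\ge\inf F(\chi)/\sup\psi$. The linear operator $u\mapsto\tr(A_u-\chi)$ is elliptic and has no term of order zero, so its adjoint annihilates a smooth positive measure. Integrating $c\psi\le C\tr A_u$ against this measure bounds $c$ from above. Lemma \ref{osc} then bounds $u$.

Next we bound the gradient by the blow-up argument of \cite{DK}. Suppose that $K_j=\sup|du_j|\to\infty$ along a sequence of solutions with uniformly controlled data. Take coordinates centered at a maximum point of $|du_j|$, with $g(0)=I$, and put $v_j(z)=u_j(z/K_j)$. By Theorem \ref{est} the $v_j$ are bounded in $\C^\gamma$, and $\gamma>1$. So a subsequence converges, locally uniformly together with first derivatives, to a bounded Lipschitz function $v$ on $\mathbb C^n$ with $Dv(0)\ne0$. Since $K_j^{-2}A_{u_j}=\ddb v_j+O(1/K_j)$, the limit solves $F(\ddb v)=0$ in the viscosity sense. This contradicts Theorem \ref{liouville}. Hence $\|u\|_{\C^\gamma}$ is bounded as asserted.

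If $\psi$ is smooth and positive, we solve \eqref{eq} along the path $\psi_t=(1-t)F(\chi)+t\psi$. The linearization in $(u\bmod\mathbb R,c)$ has index zero and is injective by the maximum principle, which gives openness. The bounds above, with $s=2$, control the real Hessian and keep $A_u$ in a compact subset of $\Gamma$. The Evans--Krylov and Schauder estimates \cite{GT} therefore give closedness.

Finally, approximate a general $\psi$ uniformly by smooth positive functions whose $\C^s$ norms are at most $C\|\psi\|_{\C^s}$. A subsequence of the corresponding solutions converges to the required one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
Normalize $0\le u\le L$. Let $K\ge1$ be comparable to $1+\sup|du|$, with $|Du|\le K$ in all the charts. For a constant $B\ge1$ to be chosen, put $w(t)=e^{BL}-e^{B(L-t)}$. On $[0,L]$,
\begin{equation}\label{w}
w\ge0,\qquad w'\ge B,\qquad w''=-Bw'.
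\end{equation}
Define a profile $\phi$ and a number $\alpha$ by
\[
\begin{array}{lll}
\phi(\rho)=\rho^{\gamma/2},&\alpha=0,&\text{if }\gamma<2,\\[1mm]
\phi(\rho)=\rho/(1+\rho^\alpha),\quad&\alpha=\min\big(\frac14,\frac{s+2\kappa-2}{2\kappa}\big),\quad&\text{if }\gamma=2.
\end{array}
\]
The function $\beta=\rho\phi'/\phi$ is nonincreasing, with values in $[\frac12,1]$. Moreover $\phi(\rho)\le\rho^{\gamma/2}$, and for $\rho\le1$
\begin{equation}\label{phi}
\phi(\rho)\ge\tfrac12\rho^{\gamma/2}\ge\tfrac12\rho,\qquad \rho^2\phi''\le-\tfrac12(1-\beta)\phi,\qquad 1-\beta\ge\rho^\alpha/C.
\end{equation}

We measure the regularity of $u$ by the one-sided Taylor remainder
\[
T(x)=\sup_{0<|v|\le1}\frac{\big(u(\exp_xv)-u(x)-du(v)\big)_+}{|v|^\gamma}.
\]
In a chart, define $T_0(z)$ for $|z|\le2$ in the same way, with $z+v$ in place of $\exp_zv$. Since $\exp_zv=z+v+O(|v|^2)$,
\begin{equation}\label{TT}
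T\le C(T_0+K),\qquad T_0\le C(T+K).
\end{equation}
Define $M$ by
\[
\sup_Xe^{-w(u)}T=C_1MK^\gamma ,
\]
where $C_1$ is fixed in Step 1. We shall assume that $M$ is large and reach a contradiction.

The conventions on constants are as follows. Constants $C$, and those implicit in $O(\cdot)$, depend only on $s,\kappa,X,\om,\chi,W,F$; they do \emph{not} depend on $B$. Constants $C_B$ may also depend on $B$ and $L$. The letter $\ep$ stands for any quantity bounded by $C_B$ times a fixed negative power of $M$. It may change from line to line, so that $C_B\ep=\ep$. We fix $B$ in Step 3, and $M$ is assumed large in terms of $B$ and $L$.

\medskip
\noindent{\bf Step 1: the test function.}
Choose $x_0$ with $e^{-w(u(x_0))}T(x_0)\ge\frac12C_1MK^\gamma$, and work in the chart centered at $x_0$. A \emph{configuration} consists of points $z\in\overline B_1$ and $y_\pm\in\overline B_2$, and of weights $p_\pm\ge0$ with $p_++p_-=1$. We write $\E a_\pm=p_+a_++p_-a_-$ and set
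\[
x=\E y_\pm,\qquad \xi=y_+-y_-,\qquad \ell=|\xi|_{g(z)},\qquad V=p_+p_-\ell^2,\qquad\rho=K^2V.
\]
Thus $y_\pm=x+t_\pm\xi$, where $t_\pm=\pm p_\mp$, $\E t_\pm=0$ and $\E t_\pm^2=p_+p_-$. For a constant $b>0$ let
\begin{equation}\label{Z}
Z=\E u(y_\pm)-u(z)-\Phi-\frac{|x-z|^2}{V},\qquad\Phi=Me^{w(u(z))+b|z|^2}\phi(\rho).
\end{equation}
When $V=0$ the fraction is taken to be $0$ if $x=z$ and $+\infty$ otherwise. Then $Z$ is upper semicontinuous, and $Z\le0$ when $V=0$.

We claim that $Z>0$ somewhere. If not, take $y_-=0$, $y_+=h$, $z=h/2$ and $p_\pm=\frac12$. For $|h|\le1/(C_BK)$, the function $R(h)=u(h)-u(0)-Du(0)\cdot h$ then satisfies
\[
R(h)\le2R(h/2)+CMK^\gamma e^{w(u(0))}|h|^\gamma,
\]
with $C$ independent of $b$. Since $\gamma>1$, iteration gives $R(h)\le CMK^\gamma e^{w(u(0))}|h|^\gamma$. For larger $h$ the same bound follows from $R(h)\le2K|h|$. By \eqref{TT} this contradicts the choice of $x_0$, once $C_1$ is fixed large enough.

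Now consider any configuration with $Z>0$. Then $\Phi<L$ and $|x-z|^2<LV$. In particular $\rho\le\ep$, and \eqref{phi} gives $K^2V\le2\Phi/M$. Using $u(x)-u(z)\le|x-z|^2/V+K^2V/4$ we get
\begin{equation}\label{positive}
\tfrac12\Phi\le\E u(y_\pm)-u(x)\le CKp_+p_-\ell .
\end{equation}
As $\Phi\ge\frac12Mp_+p_-(K\ell)^\gamma$, it follows that $(K\ell)^{\gamma-1}\le C/M$. Altogether,
\begin{equation}\label{small}
K\ell\le\ep,\qquad K|x-z|\le\ep,\qquad K^2V\le\ep\Phi .
\end{equation}
In particular $|w(u(x))-w(u(z))|\le1$. By \eqref{positive}, \eqref{TT} and Jensen's inequality,
\[
\tfrac12\Phi\le T_0(x)\,\E|y_\pm-x|^\gamma\le CC_1Me^{w(u(z))}\rho^{\gamma/2}\le2CC_1e^{-b|z|^2}\Phi .
\]
Fix $b$, independently of $B$, so that this fails for $|z|=1$. Then $Z$ attains a positive maximum at a configuration with $|z|<1$, $|y_\pm|<2$ and $V>0$. From now on everything is evaluated at this configuration.

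\medskip
\noindent{\bf Step 2: first derivatives.}
Let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ denote the Hermitian product and the norm of $g=g(z)$. Put
\[
\nu=\xi/\ell,\qquad q=(x-z)/V,\qquad\Theta=\beta\Phi-|q|^2V .
\]
Differentiating $Z$ in $y_\pm$ gives
\begin{equation}\label{first}
p_\pm\big(Du(y_\pm)-2q\big)\cdot v=\pm\frac{2\Theta}{\ell}\re\ip{v}{\nu}\qquad(v\in\mathbb C^n).
\end{equation}
Adding the two identities gives $2q=\E Du(y_\pm)$, so $|q|\le K/2$. By \eqref{small},
\begin{equation}\label{sizes}
\tfrac13\Phi\le\Theta\le\Phi,\qquad|x-z|\le KV,\qquad|y_\pm-z|\le C\ell,\qquad\E|y_\pm-z|^2\le CV .
\end{equation}
Differentiating in $z$ gives, with $w'=w'(u(z))$,
\begin{equation}\label{firstz}
2q=(1+\Phi w')Du(z)+O(\Phi).
\end{equation}
Freeze $q$ at this value and let $\tilde u(y)=u(y)-2q\cdot y$. For all nearby configurations,
\begin{equation}\label{Z2}
Z=\E\tilde u(y_\pm)-\tilde u(z)-\Phi+|q|^2V-\frac{|x-z-Vq|^2}{V},
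\end{equation}
and the last term vanishes to second order at the maximum.

\medskip
\noindent{\bf Step 3: a gain in every direction.}
Write $A_0=A_u(z)$ and $A_\pm=A_u(y_\pm)$. Let $\theta\in\mathbb C^n$ be a vector with $\|\theta\|\le C_BK$, to be chosen. The map
\[
S\eta=\ip{\eta}{\theta}\xi-\ip{\eta}{\xi}\theta
\]
is skew-Hermitian, and $\|S\|\le2\ell\|\theta\|\le\ep$. Put $\sigma(y)=g(y)^{-1/2}g(z)^{1/2}$ and
\[
\eta_\pm=\sigma(y_\pm)e^{t_\pm S}\eta .
\]
The map $\eta\mapsto\eta_\pm$ is an isometry from $g(z)$ to $g(y_\pm)$. Hence, relative to $g(z)$,
\begin{equation}\label{invariance}
\text{the form }\eta\mapsto A_\pm(\eta_\pm)\text{ lies in }\overline\Gamma,\text{ and $F$ takes the value $\psi(y_\pm)$ on it.}
\end{equation}
Fix $\eta$ and abbreviate
\[
\eta_1=\ip{\eta}{\nu},\qquad\mu=\|\eta\|+\|\theta\||\eta_1|,\qquad\tilde\mu=\mu+|\ip{\eta}{\theta}| .
\]
We have $\|S\eta\|\le\ell\tilde\mu$ and $e^{tS}\eta=\eta+tS\eta+O(t^2\ell^2\|\theta\|\tilde\mu)$ for $|t|\le1$. Also $\E\sigma(y_\pm)=I+O(KV)$ by \eqref{sizes}. Therefore
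\begin{equation}\label{etas}
\begin{gathered}
|\eta_\pm-\eta|\le C\ell\tilde\mu,\qquad\E|\eta_\pm-\eta|^2\le CV\tilde\mu^2,\qquad|\E\eta_\pm-\eta|\le C_BKV\tilde\mu,\\
\big|\eta_+-\eta_--\ip{\eta}{\theta}\xi\big|\le\ell\,(C\mu+\ep\tilde\mu).
\end{gathered}
\end{equation}
For small $\zeta\in\mathbb C$ consider the configuration
\[
z+\zeta\eta,\qquad y_\pm+\zeta\eta_\pm,\qquad p_\pm\pm2\re(\pi\zeta),\qquad\text{where }\ \pi=Bp_+p_-\ell\|\theta\|^2\eta_1 .
\]
Note that $|\pi|\le\ep p_+p_-\mu$ and $|\pi\xi|\le C_BKV\mu$. Let $\partial=\partial/\partial\zeta$. We evaluate the inequality $\partial\bar\partial Z\le0$ at $\zeta=0$, term by term in \eqref{Z2}.

By \eqref{first}, the complex derivative of $\tilde u$ at $y_\pm$ in the direction $v$ is $\pm\Theta\ip{v}{\nu}/(p_\pm\ell)$. Hence, by \eqref{sizes} and \eqref{etas},
\begin{equation}\label{term1}
\begin{split}
\partial\bar\partial\big(\E\tilde u(y_\pm)-\tilde u(z)\big)
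&=\E u_{\eta_\pm\bar\eta_\pm}(y_\pm)-u_{\eta\bar\eta}(z)+2B\Theta\|\theta\|^2\re\big(\bar\eta_1\ip{p_-\eta_++p_+\eta_-}{\nu}\big)\\
&\ge\E u_{\eta_\pm\bar\eta_\pm}(y_\pm)-u_{\eta\bar\eta}(z)+\tfrac23B\Phi\|\theta\|^2|\eta_1|^2-\ep\Phi\tilde\mu^2 .
\end{split}
\end{equation}

To differentiate $V$, write $\xi(\zeta)=e^{\zeta\ip{\eta}{\theta}}\hat\xi(\zeta)$. The exponential factor adds a harmonic function to $\log V$. The vector $\hat\xi$ is holomorphic in $\zeta$, and $\hat\xi'(0)$ is bounded by the last line of \eqref{etas}. Using also the bound for $\pi$, we get
\[
|\partial\log V-\ip{\eta}{\theta}|\le C\mu+\ep\tilde\mu,\qquad|\partial\bar\partial\log V|\le C\mu^2+\ep\tilde\mu^2 .
\]
Since $\log\phi$ is a concave function of $\log\rho$, it follows that
\begin{equation}\label{term2}
\partial\bar\partial\Phi\le\Phi\Big(w'u_{\eta\bar\eta}+w''|u_\eta|^2+2\big|w'u_\eta+\beta\ip{\eta}{\theta}\big|^2+C\mu^2+\ep\tilde\mu^2\Big),
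\end{equation}
where the derivatives of $u$ are taken at $z$.

We also have $|\partial V|\le CV\tilde\mu$ and $|\partial\bar\partial V|\le CV\tilde\mu^2$, while $\partial(x-z)=\E\eta_\pm-\eta+\pi\xi$ and $\bar\partial(x-z)=\bar\pi\xi$. So the last two terms of \eqref{Z2} contribute at most $C_BK^2V\tilde\mu^2\le\ep\Phi\tilde\mu^2$ in absolute value.

It remains to pass from $\ddb u$ to $A_u$. Let $Y=\chi+W(2q)$, where $q$ is regarded as a constant covector. The derivatives of $Y$ of order at most two are $O(K)$. Taylor expansion with \eqref{sizes} and \eqref{etas} gives
\[
\big|\E Y_{y_\pm}(\eta_\pm)-Y_z(\eta)\big|\le C_BK^2V\tilde\mu^2\le\ep\Phi\tilde\mu^2 .
\]
By \eqref{first}, $p_\pm(Du(y_\pm)-2q)=\pm v_0$ with $|v_0|\le C\Phi/\ell$. The rest of the gradient term is therefore
\[
W_{y_+}(v_0)(\eta_+)-W_{y_-}(v_0)(\eta_-)=O(\Phi\|\eta\|\tilde\mu).
\]
Finally, \eqref{firstz} gives $Y_z=(1+\Phi w')(\chi+W(du))-\Phi w'\chi+O(\Phi)$ at $z$. Thus
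\begin{equation}\label{lower}
\begin{split}
\E A_\pm(\eta_\pm)+\Phi w'\chi(\eta)-(1+\Phi w')A_0(\eta)
&=\E u_{\eta_\pm\bar\eta_\pm}(y_\pm)-(1+\Phi w')u_{\eta\bar\eta}(z)\\
&\quad+O(\Phi\|\eta\|\tilde\mu+\ep\Phi\tilde\mu^2).
\end{split}
\end{equation}
By $\partial\bar\partial Z\le0$, \eqref{term1}, \eqref{term2} and \eqref{w}, the left hand side of \eqref{lower} is at most $\Phi$ times
\begin{equation}\label{bracket}
2\big|w'u_\eta+\beta\ip{\eta}{\theta}\big|^2-Bw'|u_\eta|^2-\tfrac23B\|\theta\|^2|\eta_1|^2+C\mu^2+C\|\eta\||\ip{\eta}{\theta}|+\ep|\ip{\eta}{\theta}|^2 .
\end{equation}
We use this for two choices of $\theta$.

First let $\theta$ be defined by $\beta\ip{\eta}{\theta}=-w'u_\eta$ for all $\eta$. The first term of \eqref{bracket} vanishes. Since $|\ip{\eta}{\theta}|\le2w'|u_\eta|$, the last two terms add up to at most $Bw'|u_\eta|^2+CB^{-1}w'\|\eta\|^2$. Also $\mu^2\le2\|\eta\|^2+2\|\theta\|^2|\eta_1|^2$ and $w'\ge B$. We can therefore fix $B$ so large that \eqref{bracket} is at most $\delta w'\|\eta\|^2$, with $\delta$ as in \eqref{delta}. Writing $A'_\pm$ for the forms in \eqref{invariance}, we obtain
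\begin{equation}\label{I}
(1+\Phi w')A_0\ge\E A'_\pm+\Phi w'(\chi-\delta g).
\end{equation}

Next let $\theta=0$, and write $A''_\pm$ for the forms in \eqref{invariance}. Then \eqref{bracket} is at most $C_BK^2\|\eta\|^2$, so
\begin{equation}\label{II}
H:=(1+\Phi w')A_0-\E A''_\pm\ge-C_BK^2\Phi\,g .
\end{equation}

\medskip
\noindent{\bf Step 4: a large gain in one direction.}
We show that
\begin{equation}\label{III}
H(\nu)\ge\frac G{20},\qquad\text{where }\ G=(1-\beta)\frac{\Phi\ell^2}{V^2}.
\end{equation}
Since $\ell\ge\sqrt V$, $1-\beta\ge\rho^\alpha/C$ and $\alpha\le\frac14$, we have
\begin{equation}\label{negligible}
K^2\Phi+K\ell\le2K\ell\,\frac\Phi V\le C\rho^{1/2-\alpha}G\le\ep G .
\end{equation}

We move the three points along $\nu$. For $\tau=(\tau_-,\tau_0,\tau_+)$ near $\tau^*=(-p_+\ell,0,p_-\ell)$ consider the configuration
\begin{equation}\label{family}
y_\pm^\tau=x+\tau_\pm\nu,\qquad z^\tau=z+\tau_0\nu,\qquad p_+^\tau=\frac{\tau_0-\tau_-}{\tau_+-\tau_-}.
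\end{equation}
We mark its quantities with a superscript $\tau$. Then $x^\tau-z^\tau=Vq$ and $V^\tau=v\,|\nu|^2_{g(z^\tau)}$, where $v=(\tau_+-\tau_0)(\tau_0-\tau_-)$. Both $v-V$ and $V^\tau-V$ are $O(\ell|\tau-\tau^*|)$. Let $J(\tau)$ be the right hand side of \eqref{Z2} without its last term, evaluated at \eqref{family}. We claim that
\begin{equation}\label{claim}
J(\tau)-J(\tau^*)\le\ep G|\tau-\tau^*|^2\ \text{ near }\tau^*,\qquad\text{and}\qquad\ell\,|A_\pm|\le\ep G .
\end{equation}

\smallskip
{\bf Case 1: $\gamma<2$.} Here $1-\beta$ is a positive constant. The omitted term of \eqref{Z2} equals $|q|^2(V^\tau-V)^2/V^\tau$, which is at most $C(K^2V/\Phi)G|\tau-\tau^*|^2$. By \eqref{small} and the maximality of $Z$ this proves the first claim.

For the second, fix $z$ and $p_\pm$ and move $y_\pm$ to $y_\pm+\zeta t_\pm\eta$. This leaves $x$ unchanged, and $\partial\bar\partial Z\le0$ gives
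\[
p_+p_-\big(p_-u_{\eta\bar\eta}(y_+)+p_+u_{\eta\bar\eta}(y_-)\big)\le C\Phi\|\eta\|^2/\ell^2 .
\]
Thus $p_-A_++p_+A_-\le C(\Phi/V)g$. Since $g(y_\pm)$ is close to $g$, we have $|A_\pm|\le C\tr_gA_\pm$. Taking traces gives $|A_\pm|\le C\Phi/(p_+p_-V)\le CG$, and $\ell\le\ep$.

\smallskip
{\bf Case 2: $\gamma=2$.} Now $D^2u\le2T_0I$ and $\tr A_u\ge0$, so throughout $B_2$
\[
|D^2u|\le\Lambda:=C_BMK^2\le C_B\Phi/V .
\]
By \eqref{negligible} this proves the second claim.

For the first, modify \eqref{family} by translating both outer points by $(v-V)q$. In the modified configuration the barycenter minus the middle point equals $vq$. So the last term of \eqref{Z2} is $|q|^2(v-V^\tau)^2/V^\tau\le CK^2V\tau_0^2$. Among the other terms only the first changes, and it changes by
\[
(v-V)\,q\cdot\E^\tau D\tilde u(y_\pm^\tau)+O\big(\Lambda K^2(v-V)^2\big).
\]
The vector $\E^\tau D\tilde u(y^\tau_\pm)$ vanishes at $\tau^*$ by \eqref{first}. It is $O(\Lambda|\tau-\tau^*|)$, because $|p_+^\tau-p_+|\le C|\tau-\tau^*|/\ell$ and $|Du(y_+)-Du(y_-)|\le C\Lambda\ell$. The change is therefore $O(K\ell\Lambda|\tau-\tau^*|^2)$. The maximality of $Z$ and \eqref{negligible} now give \eqref{claim}.

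\smallskip
We return to the general case. When $\tau_0=0$ we have $\Phi^\tau-|q|^2V^\tau=h(v)$, where
\[
h(v)=Me^{w(u(z))+b|z|^2}\phi(K^2v)-|q|^2v .
\]
By \eqref{phi}, $\ell^2h''(V)\le-G/2$. Vary $\tau_+$ alone, multiply the first inequality of \eqref{claim} by $\tau_+-\tau_-$, and differentiate twice. After division by $\ell$ this gives
\[
p_+D^2u(y_+)(\nu,\nu)\le2p_+h'(V)+p_+^2\ell^2h''(V)+\ep G .
\]
The same holds at $y_-$, and $p_+^2+p_-^2\ge\frac12$. Hence
\begin{equation}\label{outer}
\E D^2u(y_\pm)(\nu,\nu)\le2h'(V)-G/4+\ep G .
\end{equation}

Now vary $\tau_0$ alone. Then $\E^\tau\tilde u(y_\pm)$ is affine in $\tau_0$, while $v''=-2$ and $|v'|\le\ell$. Regard $\Phi^\tau-|q|^2V^\tau$ as a function of $v$ and of the position $\tau_0$ of $z^\tau$. Its mixed derivative is bounded by $C_BK\Phi/V$. Its second derivative in the position is $\Phi w'D^2u(z)(\nu,\nu)$, up to an error $C_BK^2\Phi$. Using $h''\le0$, \eqref{negligible} and \eqref{claim}, we get
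\begin{equation}\label{middle}
(1+\Phi w')D^2u(z)(\nu,\nu)\ge2h'(V)-\ep G .
\end{equation}

Finally, translating all three points in the direction $i\nu$ gives
\begin{equation}\label{transl}
(1+\Phi w')D^2u(z)(i\nu,i\nu)-\E D^2u(y_\pm)(i\nu,i\nu)\ge-C_BK^2\Phi\ge-\ep G .
\end{equation}
By \eqref{realcomplex}, the last three inequalities yield
\[
(1+\Phi w')u_{\nu\bar\nu}(z)-\E u_{\nu\bar\nu}(y_\pm)\ge G/16-\ep G .
\]
Replacing $\nu$ by $\sigma(y_\pm)\nu$ at the outer points costs at most $C\ell(|A_\pm|+K)\le\ep G$. Then \eqref{lower}, with $\theta=0$ and $\eta=\nu$, proves \eqref{III}.

\medskip
\noindent{\bf Step 5: conclusion.}
By \eqref{II} we can choose $\vartheta=1/(C_BK^2)\le1$ with $\vartheta H\ge-\delta\Phi g$. Adding $\vartheta$ times the definition of $H$ to \eqref{I} gives
\[
(1+\vartheta)(1+\Phi w')A_0\ge\E A'_\pm+\vartheta\,\E A''_\pm+\Phi w'(\chi-3\delta g)+Q,\qquad Q=2\delta\Phi w'g+\vartheta H .
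\]
Here $Q\ge\delta\Phi g$, and by \eqref{III}, $Q(\nu)\ge\vartheta G/20\ge\Phi\rho^{\alpha-1}/C_B$. Every summand on the right lies in $\overline\Gamma$. Applying $F$ and using \eqref{invariance} and \eqref{gain}, we find
\[
(1+\Phi w')\psi(z)-\E\psi(y_\pm)\ge\Phi\,\rho^{-\kappa(1-\alpha)}/C_B .
\]

On the other hand $\|\psi\|_{\C^s}\le L$. By \eqref{sizes} and Jensen's inequality, together with Taylor's formula at $z$ if $s>1$, the left hand side is at most
\[
C_B\big(\Phi+KV+V^{s/2}\big)\le C_B\big(\Phi+\rho^{s/2}\big).
\]
Since $\rho\le\ep$, the term $C_B\Phi$ can be absorbed. With $\Phi\ge\frac12M\rho^{\gamma/2}$ we arrive at
\[
M\rho^{\gamma/2-\kappa+\alpha\kappa}\le C_B\,\rho^{s/2}.
\]
By the choice of $\alpha$ we have $\gamma/2-\kappa+\alpha\kappa\le s/2$. Hence $M\le C_B$, the desired contradiction.

We have proved that $T_0\le\Lambda':=C_BK^\gamma$ in every chart. Let $l_z$ be the tangent affine function of $u$ at $z$. On $B_r(z)$ the function $\Lambda'r^\gamma+l_z-u$ is nonnegative and equals $\Lambda'r^\gamma$ at $z$. Its Laplacian with respect to $\om$ is at most $CK$. By the weak Harnack inequality, the $L^p$ mean of $u-l_z$ over $B_{r/2}(z)$ is at most $C\Lambda'r^\gamma$, for some $p>0$. If $|z-z'|=r/8$, the same bound therefore holds for the affine function $l_z-l_{z'}$ on $B_{r/4}(z)$. This gives $|Du(z)-Du(z')|\le C\Lambda'r^{\gamma-1}$ and completes the proof.
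\end{proof}

\section{Examples}

We first apply Theorem \ref{main} to the operators named in the Introduction, and then construct the singular solutions.

\subsection{Polynomial operators and Gauduchon's equation}

\begin{proof}[Proof of Corollary \ref{poly}]
Euler's identity at $(1,\dots,1)$ shows that $m\ge1$, and \eqref{growth} holds with $\kappa=m/N$. By Corollary \ref{roots}, $\psi=(f^a)^{1/(aN)}$ belongs to $\C^s$ with $s=\min(2,\frac2{aN})$. The hypothesis $a<1/(N-m)$ gives $s>2-2\kappa$.
\end{proof}

For $P=\sigma_k$ we have $N=k$ and $m=1$. For $P=\prod_{i_1<\dots<i_k}(\la_{i_1}+\dots+\la_{i_k})$ we have $N=\binom nk$, $m=\binom{n-1}{k-1}$ and $\kappa=k/n$. In the latter case, if $n/2<k<n$, even a continuous right hand side gives a solution in $\C^{1,2k/n-1}$.

\begin{proof}[Proof of Corollary \ref{gauduchon}]
The map $A\mapsto A\wedge\om^{n-2}$ is an isomorphism from $(1,1)$-forms onto $(n-1,n-1)$-forms. So $\Omega_u=A_u\wedge\om^{n-2}$ for suitable $\chi$ and $W$. If $A_u$ has eigenvalues $\la_j$, then $\Omega_u$ has eigenvalues $\mu_i=\frac1{n-1}\sum_{j\ne i}\la_j$ with respect to $\om^{n-1}$. Thus, after renaming $c$, equation \eqref{gaud} is \eqref{eq} with
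\[
\Gamma=\{\mu_1,\dots,\mu_n>0\},\qquad F=(\mu_1\cdots\mu_n)^{1/n},\qquad\kappa=\frac{n-1}n,\qquad\psi=\varrho^{\kappa}.
\]
Moreover $\chi\in\Gamma$, because $\om_0^{n-1}>0$. We may assume $t\le1/\kappa$, since $1/\kappa>\frac2{n-1}$. Then $\psi\in\C^{\kappa t}$ by Corollary \ref{roots}. The number $\kappa t+2\kappa$ is greater than $1$, and it is greater than $2$ exactly when $t>\frac2{n-1}$.
\end{proof}

\subsection{Singular solutions on compact K\"ahler manifolds}

The anisotropic scaling below is that of Wang's example \cite{W}. In \cite{W,P,DPZ} the right hand side is prescribed and the solution is then estimated. We write down the solution instead, so no symmetry of the manifold is needed.

\begin{proof}[Proof of Proposition \ref{sharp}]
Choose $\tau\in(0,1)$ so small that
\[
d':=N\gamma-2m-2\tau(N-m)\ge d .
\]
For $z=(z_1,z')\ne0$ define $r(z)>0$ by $|z_1|^2r^{-2}+|z'|^2r^{-2\tau}=1$, and put $r(0)=0$. Then $r$ is smooth away from $0$. If $\Delta=\operatorname{diag}(1,\tau,\dots,\tau)$, then $r(e^{\zeta\Delta}z)=e^{\re\zeta}r(z)$ for $\zeta\in\mathbb C$. In particular $r$ is Lipschitz near $0$.

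Let $|z_0|=1$. Near $z_0$ use the holomorphic coordinates $(\zeta,\eta)\mapsto e^{\zeta\Delta}(z_0+\eta)$, where $\eta$ is complex orthogonal to $z_0$. In them
\[
\log r=\re\zeta+\frac{|\eta|^2}{2\,\Delta z_0\cdot z_0}+O(|\eta|^3).
\]
By homogeneity, $\log r$ is plurisubharmonic and $v=r^\gamma$ is strictly plurisubharmonic away from $0$. Note that $v(z_1,0)=|z_1|^\gamma$.

Take coordinates centered at a point $o\in X$, and a local potential $\varphi$ of $\om$ with a strict minimum $\varphi(0)=0$. For small $\epsilon>0$, a regularized maximum of $\epsilon(1+v)$ and $\varphi$ equals the former near $o$ and the latter near the boundary of a coordinate ball. Subtract $\varphi$ and extend by zero. This gives a continuous function $u$ on $X$, smooth with $A_u>0$ on $X\setminus\{o\}$, and with $A_u=\epsilon\,\ddb v$ near $o$. Clearly $u\notin\C^{\gamma'}$ for $\gamma'>\gamma$. Put $f=P(A_u)$ on $X\setminus\{o\}$ and $f(o)=0$.

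\smallskip
\emph{Regularity of $f$.} Write $z=\la^\Delta y$, with $\la$ small and $\frac12\le r(y)\le2$. The complex Hessian of $v$ at $z$ is $\la^\gamma\la^{-\Delta}E(y)\la^{-\Delta}$, where $E(y)$ is its complex Hessian at $y$. Consider
\[
(g^{-1},E)\longmapsto\la^{-d'}P\big(\la^\gamma g^{-1}\la^{-\Delta}E\la^{-\Delta}\big),
\]
which is a polynomial of fixed degree in two Hermitian matrices. Suppose that $g$ and $E$ range over compact sets of positive matrices. Then the eigenvalues of the argument of $P$ are comparable to $\la^{\gamma-2},\la^{\gamma-2\tau},\dots,\la^{\gamma-2\tau}$. By the monotonicity of $P$ and the definition of $d'$, the polynomial is bounded above and below by positive constants independent of $\la$. Hence its coefficients are bounded too.

It follows that $y\mapsto\la^{-d'}f(\la^\Delta y)$ is bounded below and has bounded derivatives, uniformly in $\la$. Thus $|D^jf^a|\le Cr^{ad'-j}$ near $o$ for $j=0,1,2$. Lemma \ref{calc} gives $f^a\in\C^{\min(ad,2)}$.

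\smallskip
\emph{There is no other solution.} Let $\psi=f^{1/N}$. Take a smooth convex function $h$ on $[0,\infty)$ which is constant near $0$ and equals the identity on $[1,\infty)$. Define $u_j$ by replacing $v$ with $h(jv)/j$ near $o$. The $u_j$ are smooth and tend to $u$ uniformly. Since $\log v$ is plurisubharmonic, $0\le A_{u_j}\le CA_u$. Therefore $\psi_j=F(A_{u_j})$ tends to $\psi$ uniformly.

Let $(\hat u,c)$ be any viscosity solution of \eqref{eq}, and suppose first that $c\ge1$. Assume that $\hat u-u$ attains its maximum only at $o$. For small $t>0$ and large $j$, the function $(1-t)\hat u-u_j$ then attains its maximum at a point where $\psi\le F(\om)/2$. At that point the subsolution property and superadditivity give
\[
\psi_j\ge(1-t)\psi+tF(\om)\ge\psi+tF(\om)/2,
\]
which is impossible for large $j$. So the maximum of $\hat u-u$ is attained in the connected set $X\setminus\{o\}$. There $u$ is a smooth solution with elliptic linearization, and Hopf's strong maximum principle shows that $\hat u-u$ is constant.

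If $c\le1$, apply the same argument to $u-\hat u$ and $(1-t)u_j-\hat u$, using the supersolution property. In both cases $\hat u-u$ is constant, so $\hat u\notin\C^{\gamma'}$.
\end{proof}

\end{document}
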